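\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{_{\ge0}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Ces\`aro states beyond finite presentability]{Ces\`aro states beyond finite presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

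\begin{abstract}
Panti and Ravotti proved that the discrete extremal states of a finitely presented cancellative hoop with strong unit, listed by nondecreasing denominators, converge in the Ces\`aro sense to an automorphism-invariant state. We extend their theorem to infinite presentations. It holds for every finitely generated hoop of dimension $d$ and positive volume in which $o(N^{1+1/d})$ basic relations suffice to single out the discrete states of denominator at most $N$. It fails with $O$ in place of $o$, and it fails in volume zero. With no restriction on the relations, it holds for almost every finitely generated hoop that has discrete states, where ``almost every'' refers to adding real constants to the generators. This second result rests on an $L^2$ maximal inequality for the arithmetic means of Riemann sums. Finally, an invariant state exists for almost every finitely generated unital hoop, but not for all of them.
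\end{abstract}

\keywords{cancellative hoop, lattice-ordered abelian group, MV-algebra, invariant state, Ces\`aro mean, Riemann sum, maximal inequality.}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06F20; 03G25; 11K06; 42B25.}

\maketitle

\section{Introduction}

A \newword{cancellative hoop} is the positive cone $H$ of a lattice-ordered abelian group (an \newword{$\ell$-group}), regarded as an algebra under $+$, $0$, and the truncated difference $(x-y)\lor0$. These algebras provide the semantics of product logic without falsum. An element $u\in H$ is a \newword{unit} if every element of $H$ lies below a multiple of $u$. The interval $[0,u]$ is then an MV-algebra, so that choosing a unit leads from product logic to \L ukasiewicz logic.

A \newword{state} of $(H,u)$ is an additive map $m:H\to\Rbb\p$ with $m(u)=1$. It is \newword{automorphism-invariant} if it is unchanged by composition with the automorphisms of $H$ that fix $u$. The extremal states are the states that are hoop homomorphisms, and they form a compact space $E_u$. An extremal state $e$ is \newword{discrete}, of \newword{denominator} $\den(e)=b$, if its range is $b^{-1}\Zbb\p$. We refer to~\cite{PR} for these notions and their background.

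Mundici showed that the Lebesgue integral is an automorphism-invariant state of each finitely generated free MV-algebra~\cite{Mu95}, and later constructed invariant states on all finitely presented ones~\cite{Mu08}. Uniqueness in the free case is studied in~\cite{Pa08}, and the distribution of the rational points of the cube in~\cite{Pa12}. Panti and Ravotti~\cite[Theorem~4.2]{PR} found a construction that makes no reference to a representation. If $H$ is finitely presented, $u$ is a unit, and $e_1,e_2,\ldots$ lists the discrete extremal states without repetitions and by nondecreasing denominators, then
\begin{equation}\label{eq:mean}
m_u(h)=\lim_{k\to\infty}\frac1k\sum_{t\le k}e_t(h)
\end{equation}
exists for each $h\in H$, is the same for all such lists, and defines an automorphism-invariant state. Let us say that $H$ has the \newword{Ces\`aro property} if this conclusion holds for all of its units. It is observed in~\cite[Remark~5.2]{PR} that a finitely generated hoop may have no discrete extremal states. As far as we know, the Ces\`aro property of infinitely presented hoops has not been examined further.

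In this paper we show that finite presentability can be relaxed a long way. To a finitely generated hoop we attach a dimension $d$ and a volume, both obtained as limits along its finitely presented approximations. Finitely presented hoops always have positive volume. To a presentation we attach the number $r(N)$ of its basic relations that are needed to determine the discrete states of denominator at most $N$; this number is bounded for a finite presentation. Our first main result, Theorem~\ref{thm:main}, says that \emph{a hoop of positive volume has the Ces\`aro property as soon as $r(N)=o(N^{1+1/d})$}. Theorem~\ref{thm:sharp} shows that this is optimal in every dimension. The means may diverge when $r(N)=O(N^{1+1/d})$, even if the discrete states are dense, and in volume zero they may diverge however slowly $r(N)$ tends to infinity.

Our second main result, Theorem~\ref{thm:generic}, puts no restriction on the relations. Take arbitrary continuous functions $f_1,\ldots,f_n$ on a compact space, and let $H_\theta$ be the positive cone of the $\ell$-group generated by $1,f_1+\theta_1,\ldots,f_n+\theta_n$. Then, \emph{for almost every $\theta\in\Rbb^n$, the hoop $H_\theta$ has the Ces\`aro property unless it has no discrete states at all}. Up to a null set, therefore, the obstruction noticed in~\cite{PR} is the only one. Moreover $(H_\theta,1)$ has an invariant state for almost every $\theta$, whether or not it has discrete states. Even this weaker conclusion can fail on the exceptional set: Theorem~\ref{thm:none} exhibits a finitely generated unital hoop with no automorphism-invariant state.

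Theorem~\ref{thm:generic} requires counting rational points in the translates of an arbitrary compact set, whose boundary may have positive measure. This is a question about Riemann sums of Lebesgue integrable functions, a subject surveyed in~\cite{RW}. Such sums converge almost everywhere along divisibility chains (Jessen~\cite{Je}), but the full sequence may diverge even for bounded functions (Rudin~\cite{Ru}). Bourgain~\cite{Bo} proved that their logarithmic means converge almost everywhere for $L^2$ functions. We need the same for the arithmetic means. This is a stronger statement, which we have not found in the literature, and we prove it as Theorem~\ref{thm:riemann}.

\section{Presentations and volume}\label{sec:pres}

Let $H\ne0$ be a cancellative hoop with generators $g_0,\ldots,g_n$. A \newword{clause} is an inequality
$$
l_1\land\cdots\land l_s\le0,
$$
where the $l_i$ are linear forms in $x_0,\ldots,x_n$ with integer coefficients. The points of $\Rbb^{n+1}$ that violate a clause form an open convex cone. Since every $\ell$-group term is equivalent to a finite join of finite meets of linear forms, every relation $t=t'$, written as $\abs{t-t'}\le0$, is equivalent to finitely many clauses. By a \newword{presentation} of $H$ we mean a sequence of clauses $\kappa_1,\kappa_2,\ldots$ which, together with $x_0,\ldots,x_n\ge0$, presents the $\ell$-group enveloping $H$ via $x_i\mapsto g_i$. Finite presentations are included as eventually constant sequences.

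Fix a presentation. Let $C_m$ be the set of points of $\Rbb\p^{n+1}$ that satisfy $\kappa_1,\ldots,\kappa_m$; it is a finite union of rational polyhedral cones. Evaluation at the generators identifies the homomorphisms $H\to\Rbb\p$ with the points of the closed cone $C=\bigcap_mC_m$. Each $h\in H$ thus gives a continuous, positively homogeneous function $\bb h$ on $C$, which we extend to $\Rbb\p^{n+1}$ by choosing a term for $h$.

If $u$ is a unit, then $\bb u>0$ on $C\setminus\set0$, and $E_u$ is identified with $C\cap\set{\bb u=1}$. A homomorphism has range $\Zbb\p$ exactly when the corresponding point is \newword{primitive}, i.e., has coprime integer coordinates. Hence, as in~\cite[Lemma~2.3]{PR}, the discrete extremal states $e$ correspond bijectively to the primitive points $\bb w\in C$, with
\begin{equation}\label{eq:dict}
\den(e)=\bb u(\bb w),\qquad e(h)=\bb h(\bb w)/\bb u(\bb w).
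\end{equation}
We write $\sharp(E_u\le N)$ for the number of those of denominator at most $N$. The element $u_0=g_0+\cdots+g_n$ is a unit, and its function is $\abs{\bb w}=w_0+\cdots+w_n$.

\begin{definition}\label{def:growth}
The \newword{growth} of the presentation is the function $r$ whose value $r(N)$ is the least $m$ such that $C_m$ and $C$ have the same integer points in $\set{\abs{\bb w}\le N}$.

The \newword{dimension} of $H$ is $d=\min_m\dim(C_m)-1$. On each rational $(d+1)$-dimensional subspace $V$ of $\Rbb^{n+1}$ consider the Lebesgue measure that gives covolume $1$ to $V\cap\Zbb^{n+1}$, and let $\lambda$ be the sum of all these measures. It is locally finite on $C_m$ for large $m$. We say that $H$ has \newword{positive volume} if $\lambda(C)>0$.
\end{definition}

If the presentation is finite, then $C=C_m$ for some $m$. In this case $r$ is bounded, $H$ has positive volume, and $d$ is the topological dimension of $E_u$. If $d=0$, then $E_u$ is a finite set of discrete states and~\eqref{eq:mean} is to be read as a finite average. We leave this trivial case aside and assume $d\ge1$.

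\begin{remark}
Although we shall not need it, $d$ and the measure $\lambda$ on $C$ depend only on $H$; compare~\cite[Theorem~3.1]{BCM}. Indeed, two generating sets are related by piecewise-linear maps $\alpha,\beta$ with integer coefficients, and every relation true in $H$ follows from finitely many clauses. Let $C'_{m'}$ be one of the cones of the second presentation. For large $m$ we then have $\alpha[C_m]\subseteq C'_{m'}$ and $\beta\circ\alpha=\mathrm{id}$ on $C_m$. So $\alpha$ is an embedding of $C_m$ under which integer points correspond exactly to integer points, and the claim follows by symmetry.
\end{remark}

For real $N>0$, let $\pi_N$ be the measure that puts mass $N^{-d-1}$ at $\bb w/N$ for each primitive $\bb w\in C$. Define $\pi^m_N$ in the same way from $C_m$. If $\dim(C_m)=d+1$, then
\begin{equation}\label{eq:poly}
\pi_N^m\longrightarrow\zeta(d+1)^{-1}\,\lambda|_{C_m}\quad\text{vaguely, as }N\to\infty.
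\end{equation}
To see this, let $\psi$ be continuous with compact support. The sum of $\psi(\bb w/N)$ over the nonzero integer points of $C_m$ is a Riemann sum, to which the cones of smaller dimension contribute $O(N^d)$. It is therefore $N^{d+1}\bigl(\int_{C_m}\psi\ud\lambda+o(1)\bigr)$, and it is $O(N^{d+1})$ for all $N>0$. M\"obius inversion and dominated convergence give~\eqref{eq:poly}.

Since $\pi_N\le\pi_N^m$, a hoop never has asymptotically more discrete states than its volume predicts. We single out the hoops that do not have fewer.

\begin{definition}
The hoop $H$ is \newword{saturated} if it has positive volume and, for at least one unit $v$,
\begin{equation}\label{eq:sat}
\liminf_{N\to\infty}\frac{\sharp(E_v\le N)}{N^{d+1}}\ge\frac{\lambda(C\cap\set{\bb v\le1})}{\zeta(d+1)}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sat}
A saturated hoop has the Ces\`aro property. For every unit $u$ and every $h\in H$ we have
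\begin{equation}\label{eq:formula}
m_u(h)=\frac1{\lambda(C\cap\set{\bb u\le1})}\int_{C\cap\set{\bb u\le1}}\frac{\bb h}{\bb u}\ud\lambda.
\end{equation}
\end{lemma}

\begin{proof}
By compactness there is $m_0$ such that $\dim(C_{m_0})=d+1$ and $\bb v>0$ on $C_{m_0}\setminus\set0$. For $R>0$ the set $B_R=C_{m_0}\cap\set{\bb v\le R}$ is compact, and $\pi_N(B_R)=N^{-d-1}\sharp(E_v\le RN)$. For $m\ge m_0$, it follows from~\eqref{eq:poly} and~\eqref{eq:sat} that the positive measure $\pi^m_N-\pi_N$ satisfies
$$
\limsup_{N\to\infty}\,(\pi_N^m-\pi_N)(B_R)\le\frac{\lambda\bigl((C_m\setminus C)\cap B_R\bigr)}{\zeta(d+1)}.
$$
The right-hand side tends to $0$ as $m\to\infty$. Using~\eqref{eq:poly} again, we conclude that $\pi_N$ converges vaguely to $\zeta(d+1)^{-1}\lambda|_C$.

Let $u$ be any unit. The function on $C$ that equals $\bb h/\bb u$ on $\set{0<\bb u\le1}$ and $0$ elsewhere is bounded and has compact support. Its discontinuities lie in $\set0\cup\set{\bb u=1}$, which meets each ray in at most two points and is thus $\lambda$-null. By~\eqref{eq:dict},
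$$
\lim_{N\to\infty}\frac1{N^{d+1}}\sum_{\den(e)\le N}e(h)=\frac1{\zeta(d+1)}\int_{C\cap\set{\bb u\le1}}\frac{\bb h}{\bb u}\ud\lambda.
$$
For $h=u$ this says that $\sharp(E_u\le N)$ is asymptotic to a positive multiple of $N^{d+1}$. In particular, only $o(N^{d+1})$ states have denominator exactly $N$. An initial segment of any admissible list consists of all discrete states of denominator less than some $N$, together with some of denominator $N$. As $e(h)$ is bounded, the limit~\eqref{eq:mean} exists and is given by~\eqref{eq:formula}. It is clearly a state. It is invariant because an automorphism fixing $u$ permutes the discrete states of each denominator.
\end{proof}

\begin{remark}
Let $u,v$ be units of a saturated hoop. Integrating along rays in~\eqref{eq:formula}, we see that $m_v(h)$ is a constant multiple of the integral of $(\bb h/\bb u)(\bb u/\bb v)^{d+2}$ over $C\cap\set{\bb u\le1}$. Thus the density formula of~\cite[Theorem~6.1(ii)]{PR} extends to saturated hoops as well, with $d$ as in Definition~\ref{def:growth}.
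\end{remark}

If $\lambda(C)>0$ and the boundary of $C$ relative to some $(d+1)$-dimensional $C_m$ is $\lambda$-null, then saturation follows at once from~\eqref{eq:poly}. The difficulty lies in the cones whose boundary has positive measure, such as the nowhere dense ones.

\section{Rational points and convex sets}

The typical distance between neighbouring points of $\Qbb^d$ of denominator at most $N$ is $N^{-1-1/d}$; their statistics at this scale are described in~\cite{Ma}. We only need the elementary fact that few of them have a much closer neighbour. We write $\vol$ for Lebesgue measure, and $\alpha\ll\beta$ for $\alpha=O(\beta)$.

\begin{lemma}\label{lem:count}
Let $E\subseteq[0,1]^d$ be a Boolean combination of $r\ge1$ convex subsets of the cube, and let $N\ge1$. The number of rational points of $E$ of denominator at most $N$ is
$$
\ll N^{d+1}\bigl(\vol(E)+rN^{-1-1/d}\bigr)^{1/2},
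$$
with a constant that depends only on $d$.
\end{lemma}

\begin{proof}
Define $\varepsilon>0$ by $\varepsilon^{2d}=\vol(E)+rN^{-1-1/d}$. The claim is trivial unless $\varepsilon<1$. Put $\rho=\varepsilon N^{-1-1/d}$, and let $F$ be the set of rational points of the cube of denominator at most $N$. Call a point of $F$ \newword{crowded} if another point of $F$ lies within distance $\rho$ of it in the maximum norm.

Let $a/q$, with $a\in\Zbb^d$, be a crowded point of denominator $q$, and let $a'/q'$ be such a neighbour. Then $b=q'a-qa'$ satisfies
$$
0<\norm b_\infty\le\beta:=\varepsilon qN^{-1/d},\qquad q'a\equiv b\pmod q.
$$
Fix $q$ and the class of $q'$ modulo $q$, and let $g=\gcd(q,q')$. The vector $b$ is a nonzero element of $g\Zbb^d$, so there are at most $(3\beta/g)^d$ choices for it. Each choice allows $g^d$ classes of $a$ modulo $q$, and each class gives at most $2^d$ points of the cube. Summing over the $q$ classes of $q'$ and over $q\le N$, we find that the number of crowded points is at most
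$$
\sum_{q\le N}q\,(6\varepsilon qN^{-1/d})^d\le6^d\varepsilon^dN^{d+1}.
$$

Now tile $\Rbb^d$ by closed cubes of side $\rho$. Each tile contains at most one point of $F$ that is not crowded. At most $\vol(E)\rho^{-d}$ tiles are contained in $E$. Any other tile that meets $E$ must meet the boundary of $[0,1]^d$ or of one of the $r$ convex sets. The boundary of a convex subset of the cube meets $O(\rho^{1-d})$ tiles, since its $\rho\sqrt d$-neighbourhood has volume $O(\rho)$. Hence the number of points of $E\cap F$ that are not crowded is
$$
\ll\rho^{-d}\bigl(\vol(E)+r\rho\bigr)\le\varepsilon^{-d}N^{d+1}\varepsilon^{2d}=\varepsilon^dN^{d+1}.
$$
Adding the two bounds gives the lemma.
\end{proof}

\section{The main result}

\begin{theorem}\label{thm:main}
Let $H$ be a finitely generated cancellative hoop of dimension $d\ge1$ and positive volume. Assume that $H$ has a presentation whose growth satisfies
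$$
r(N)=o(N^{1+1/d}).
$$
Then, for every unit $u$, every enumeration of the discrete extremal states of $(H,u)$ by nondecreasing denominators, and every $h\in H$, the limit~\eqref{eq:mean} exists and equals~\eqref{eq:formula}. The resulting map $m_u$ is an automorphism-invariant state.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sat} it suffices to prove~\eqref{eq:sat} for $v=u_0$. Choose $m_0$ with $\dim(C_{m_0})=d+1$. Write $C_{m_0}$ as a finite union of cones, each spanned by part of a basis of $\Zbb^{n+1}$~\cite[Chapter~VI]{Ew}. For $m\ge m_0$, let $\Xi_m(N)$ be the number of primitive points $\bb w\in C_m\setminus C$ with $\abs{\bb w}\le N$. By the definition of $r(N)$, all of them lie in $C_m\setminus C_{r(N)}$.

The cones of dimension at most $d$ contribute $O(N^d)$ to $\Xi_m(N)$. Let $S$ be one of the others, spanned by $\bb b_0,\ldots,\bb b_d$, and project $S\setminus\set0$ to $[0,1]^d$ by
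$$
\bb w=c_0\bb b_0+\cdots+c_d\bb b_d\longmapsto\frac{(c_1,\ldots,c_d)}{c_0+\cdots+c_d}.
$$
This map is injective on primitive points, and sends a primitive $\bb w$ to a rational point of denominator $c_0+\cdots+c_d\le\abs{\bb w}$. Let $K^S_m$ and $K^S$ be the images of the nonzero points of $C_m\cap S$ and $C\cap S$. Then $K^S_m$ is a simplex from which $m$ convex sets have been removed, and $K^S_m$ decreases to $K^S$.

The set $K^S_m\setminus K^S_{r(N)}$ is a Boolean combination of at most $m+r(N)+1$ convex sets, and is contained in $K^S_m\setminus K^S$. Lemma~\ref{lem:count} and our hypothesis yield
$$
\limsup_{N\to\infty}\frac{\Xi_m(N)}{N^{d+1}}\ll\sum_S\vol(K^S_m\setminus K^S)^{1/2},
$$
and the right-hand side tends to $0$ as $m\to\infty$. On the other hand, \eqref{eq:poly} gives
$$
\lim_{N\to\infty}\frac{\sharp(E_{u_0}\le N)+\Xi_m(N)}{N^{d+1}}
=\frac{\lambda(C_m\cap\set{\abs{\bb w}\le1})}{\zeta(d+1)}
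\ge\frac{\lambda(C\cap\set{\abs{\bb w}\le1})}{\zeta(d+1)}.
$$
Letting $m\to\infty$ we obtain~\eqref{eq:sat}.
\end{proof}

In the rest of this section $n=d$, and $\Delta=\set{\bb w\in\Rbb\p^{d+1}:\abs{\bb w}=1}$. Any subset of $\Delta$ defined by finitely many strict affine inequalities with rational coefficients is the set of points of $\Delta$ that violate a single clause.

\begin{example}
List as $(i_j,I_j)$, $j\ge1$, all pairs formed by an index in $\set{0,\ldots,d}$ and an open subinterval of $[0,1]$ with rational endpoints. Choose a smaller such interval $J_j\subseteq I_j$ that contains no fraction of denominator at most $j$. Take the $J_j$ so short that the sets $\set{w_{i_j}\in J_j}$ cover less than half of $\Delta$, and let $\kappa_j$ exclude the $j$-th of these sets. The hoop so presented has dimension $d$ and positive volume, and $r(N)\le N$. Theorem~\ref{thm:main} applies to it, although its space of extremal states is totally disconnected.
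\end{example}

We now show that neither hypothesis of Theorem~\ref{thm:main} can be dropped, and that the growth condition is the exact one. The reason for the exponent is that $O(N^{1+1/d})$ hyperplanes through the origin cover all integer points of $\Rbb^{d+1}$ of size at most $N$; compare~\cite{BHPT}.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a finitely generated cancellative hoop whose discrete states are dense in $E_{u_0}$, and for which the limit~\eqref{eq:mean} does not exist when $u=u_0$ and $h=g_0$.
\begin{itemize}
\item[(i)] The hoop has any prescribed dimension $d\ge1$, positive volume, and a presentation with $r(N)=O(N^{1+1/d})$.
\item[(ii)] The hoop has dimension $1$ and a presentation with $r(N)=O(\omega(N))$, where $\omega\ge1$ is any prescribed nondecreasing unbounded function.
\end{itemize}
\end{theorem}

\begin{proof}
For a nonempty closed set $W\subseteq\Delta$, let $H_W$ be the hoop of functions on $W$ generated by the coordinates. It is presented by the clauses that hold on $W$. Every point of $\Delta\setminus W$ violates one of these, so $E_{u_0}=W$. In both cases we shall define $W$ and a special sequence of clauses true on $W$. We put this sequence in the odd positions of the presentation, and all clauses true on $W$ in the even ones.

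(i) List the nonzero vectors of $\Zbb^{d+1}$ as $\bb a_1,\bb a_2,\ldots$ by nondecreasing maximum norm, and let $B_1,B_2,\ldots$ be a base for the topology of $\Delta$. Fix $\eta>0$ smaller than the volume of each of the sets $\set{w_0<1/4}$ and $\set{w_0>3/4}$ in $\Delta$. We construct finite sets $\emptyset=P_0\subseteq P_1\subseteq\cdots$ of rational points of $\Delta$, in which any $d+1$ or fewer points are linearly independent.

At stage $j$, choose a rational $\varepsilon_j>0$ so small that the slab $S_j=\set{\bb w\in\Delta:\abs{\bb a_j\cdot\bb w}\le\varepsilon_j}$ has volume at most $2^{-j}\eta$, and contains no point of $P_{j-1}$ off the hyperplane $\bb a_j^\perp$. Thus $S_j$ contains at most $d$ points of $P_{j-1}$. Put
$$
U_j=\set{\bb w\in\Delta:\abs{\bb a_j\cdot\bb w}<\varepsilon_j}\setminus P_{j-1},\qquad
O_j=\Delta\setminus(S_1\cup\cdots\cup S_j).
$$
We obtain $P_j$ by adding rational points of the open set $O_j$, one at a time. Each new point is to preserve the independence condition and to have a larger denominator than all earlier points; such points exist in every nonempty open subset of $\Delta$. First we add a point of $B_j\cap O_j$, if this set is nonempty. Then, if $j$ is odd, we add points with $w_0<1/4$ until the average of $w_0$ over all chosen points is less than $1/3$. If $j$ is even, we add points with $w_0>3/4$ until this average exceeds $2/3$.

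Let $W$ be the closure of $P=\bigcup_jP_j$. By construction $P$ misses each of the open sets $U_j$, and so does $W$. Every basic neighbourhood of a point of $\bigcap_jO_j$ meets $P$. Hence $W\supseteq\bigcap_jO_j$, and $H_W$ has dimension $d$ and positive volume.

Let $\bb w\in\Zbb\p^{d+1}$ with $0<\abs{\bb w}\le N$, and put $A=\lfloor N^{1/d}\rfloor$. On $\set{0,\ldots,A}^{d+1}$ the map $\bb a\mapsto\bb a\cdot\bb w$ takes at most $AN+1<(A+1)^{d+1}$ values. By the pigeonhole principle, $\bb a_j\cdot\bb w=0$ for some $j\le(2A+1)^{d+1}$. For this $j$, the point $\bb w/\abs{\bb w}$ belongs either to $P$ or to $U_j$.

It follows that $P$ is exactly the set of rational points of $W$. So the discrete states are dense, they are enumerated in the order in which they were chosen, and the means of $g_0$ oscillate. As for the growth, note that $\Delta\setminus\set{\bb p}=\bigcup_i\set{w_i>p_i}$ for every $\bb p\in\Delta$. Hence $U_j$ is the set excluded by a family of at most $(d+1)^d$ clauses. Taking these clauses, in the order of $j$, as the special sequence, we obtain $r(N)\le2(d+1)^d(2A+1)^{d+1}=O(N^{1+1/d})$.

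(ii) Identify $\Delta$ with $[0,1]$ through $w_0$. Choose integers $2<q_1<q_2<\cdots$ such that at most $\omega(N)$ of them are $\le N$. For $j!\le t<(j+1)!$, let $y_t=1/q_t$ if $j$ is odd, and $y_t=1-1/q_t$ if $j$ is even. Put $W=\set{0,1,y_1,y_2,\ldots}$. The means of $g_0$ have both $0$ and $1$ as limit points. Each component of $[0,1]\setminus W$ is excluded by one clause, and at most $\omega(N)+1$ components meet $[1/N,1-1/N]$. We order the components by the least $N$ for which they meet this interval, and obtain $r(N)\le2\omega(N)+2$.
\end{proof}

\section{Ces\`aro means of Riemann sums}

For a function $f$ on $\Tbb^n=\Rbb^n/\Zbb^n$ and an integer $q\ge1$, let
$$
R_qf(\theta)=\frac1{q^n}\sum_{a\in\Zbb^n/q\Zbb^n}f(\theta+a/q).
$$
The operator $R_q$ is the conditional expectation with respect to the $q^{-1}\Zbb^n$-periodic sets. It keeps the Fourier coefficient at $\xi\in\Zbb^n$ if $q$ divides all coordinates of $\xi$, and annihilates it otherwise.

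We shall compare the arithmetic means of the $R_qf$ with means of logarithmic type, as considered in~\cite{Bo}, and bound the difference by a square function in the manner of~\cite{St}. The multiplier of $R_q$ is a nonnegative multiplicative function of $q$. Our treatment of it borrows from Hal\'asz's method~\cite{Ha}, and from the principle that means of such functions vary slowly~\cite{GS}.

In this section all implied constants are absolute, $p$ denotes a prime, and $z=s+it$ ranges over $\Omega=\set{0<s\le1,\ \abs t\le1}$. We use the classical estimates $\abs{\zeta(1+z)}\asymp\abs z^{-1}$ and $\zeta'(1+z)\ll\abs z^{-2}$, which hold for $0<s\le1$ and $\abs t\le2$. We also use the Fej\'er kernel
$$
\phi(y)=\int_{-1}^1(1-\abs t)e^{ity}\ud t=\Bigl(\frac{\sin(y/2)}{y/2}\Bigr)^2.
$$
It is nonnegative, it is $\gg1$ on $[-1,1]$, and $\int_\Rbb\phi(t)e^{-ity}\ud t=2\pi\max\set{0,1-\abs y}$.

\begin{lemma}\label{lem:mult}
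Let $k\ge1$ be an integer and let $G(z)=\zeta(1+z)^{-1}\sum_{q|k}q^{-1-z}$. Then
$$
\iint_\Omega\abs{G'(z)}^2\Bigl(\frac s{\abs z}\Bigr)^{7/8}\ud t\ud s\ll1.
$$
\end{lemma}

\begin{proof}
Writing $k=\prod_pp^{k_p}$, we have $G(z)=\prod_p\bigl(1-p^{-(k_p+1)(1+z)}\bigr)$. In particular $0<G(s)\le1$. Put $L(z)=\sum_{p\nmid k}p^{-1-z}\log p$. Then
\begin{equation}\label{eq:euler}
\log\abs{G(z)}=-\sum_{p\nmid k}\frac{\cos(t\log p)}{p^{1+s}}+O(1),\qquad
\frac{G'(z)}{G(z)}=L(z)+O(1).
\end{equation}
The quantity $3-4\cos y+\cos2y=2(1-\cos y)^2$ is nonnegative, and it is at least $-8\cos y$. We insert this in the first sum in~\eqref{eq:euler} and extend the sum to all primes, obtaining
$$
\abs{G(z)}^8\ll\frac{\zeta(1+s)^3\,\abs{\zeta(1+s+2it)}}{\abs{\zeta(1+s+it)}^4}\ll\Bigl(\frac{\abs z}s\Bigr)^3.
$$
The triangle inequality in the definition of $G$ also gives $\abs{G(z)}\ll G(s)\abs z/s$. Applying the first bound to $\abs{G(z)}^{9/5}$ and the second to $\abs{G(z)}^{1/5}$, we get
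\begin{equation}\label{eq:G}
\abs{G(z)}^2\ll G(s)^{1/5}\bigl(\abs z/s\bigr)^{7/8}.
\end{equation}
Next, Mertens' estimate $\sum_{y/e\le p\le ey}(\log p)/p\ll1$ yields
$$
\int_{-1}^1\abs{L(s+it)}^2\ud t\ll\int_\Rbb\phi(t)\abs{L(s+it)}^2\ud t
\ll\sum_{\substack{p,p'\nmid k\\ \abs{\log(p/p')}\le1}}\frac{\log p}{p^{1+s}}\,\frac{\log p'}{p'}\ll L(s).
$$
By~\eqref{eq:euler} and~\eqref{eq:G}, the integral in the statement is therefore
$$
\ll\int_0^1G(s)^{1/5}\bigl(1+L(s)\bigr)\ud s=\int_0^1G(s)^{-4/5}G'(s)\ud s+O(1).
$$
The last integrand is the derivative of $5G(s)^{1/5}$, so its integral is at most $5$.
\end{proof}

What matters in the next proof is that the exponent $7/8$ is less than $1$.

\begin{theorem}\label{thm:riemann}
For every $f\in L^2(\Tbb^n)$ we have
$$
\Bigl\lVert\,\sup_{N\ge1}\frac1N\sum_{q\le N}\abs{R_qf}\,\Bigr\rVert_2\ll\norm f_2.
$$
Moreover, for almost every $\theta$,
$$
\lim_{N\to\infty}\frac1N\sum_{q\le N}\Bigl\lvert R_qf(\theta)-\int_{\Tbb^n}f\Bigr\rvert=0.
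$$
\end{theorem}

\begin{proof}
If $f$ is a trigonometric polynomial, then $R_qf=\int f$ for all large $q$. The second statement thus follows from the first by density. For the first, monotone convergence allows us to assume that $f$ is bounded and nonnegative. For each $\theta$ put
\begin{gather*}
D(z)=\sum_{q\ge1}\frac{R_qf(\theta)}{q^{1+z}},\qquad Z(z)=\frac{D(z)}{\zeta(1+z)},\\
M(\theta)=\sup_{0<s\le1}Z(s),\qquad
Q(\theta)^2=\iint_\Omega\abs{Z'(z)}^2\Bigl(\frac s{\abs z}\Bigr)^{7/8}\ud t\ud s.
\end{gather*}

As a function of $\theta$, $Z'(z)$ has mean $0$. Its Fourier coefficient at $\xi\ne0$ is $G'(z)\hat f(\xi)$, where $G$ is as in Lemma~\ref{lem:mult} and $k$ is the gcd of the coordinates of $\xi$. That lemma and Parseval's identity give $\norm Q_2\ll\norm f_2$.

To bound $M$, let $(Y_p)$ be independent random variables, uniformly distributed in $(0,1)$. Let $q_s$ be the random integer in which the exponent of $p$ is the largest $j\ge0$ with $Y_p\le p^{-j(1+s)}$. By the Borel--Cantelli lemma, almost surely $q_s$ is finite for every $s>0$. It equals $q$ with probability $q^{-1-s}/\zeta(1+s)$, so $Z(s)$ is the expectation of $R_{q_s}f(\theta)$. Since $q_s$ divides $q_{s'}$ for $s'<s$, each realization of the $Y_p$ makes the functions $R_{q_s}f$ a reversed martingale on $\Tbb^n$; this is the situation of Jessen's theorem. Doob's inequality gives $\norm{\sup_sR_{q_s}f}_2\le2\norm f_2$, and taking expectations we get $\norm M_2\le2\norm f_2$.

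We claim that, for every $\theta$ and every real $x\ge4$,
\begin{equation}\label{eq:point}
\frac1x\sum_{x/2<q\le x}R_qf(\theta)\ll M(\theta)+Q(\theta).
\end{equation}
Let $1/(2\log x)\le s\le1/\log x$. For $x/2<q\le x$, each of $s\log q$, $q^{-s}$ and $\phi(\log(x/q))$ is $\gg1$. By positivity, the left-hand side of~\eqref{eq:point} is
$$
\ll s\sum_{q\ge1}\frac{\log q}{q^{1+s}}\,\phi\Bigl(\log\frac xq\Bigr)R_qf(\theta)
=-s\int_{-1}^1(1-\abs t)x^{it}D'(z)\ud t\le s\int_{-1}^1\abs{D'(z)}\ud t.
$$
We have $\abs{D'(z)}\ll\abs z^{-2}\abs{Z(z)}+\abs z^{-1}\abs{Z'(z)}$. Also, $\abs{Z(z)}$ is at most $Z(s)$ plus the integral of $\abs{Z'}$ along the segment from $s$ to $z$. Since $\int_y^\infty\abs{s+it}^{-2}\ud t\ll\abs{s+iy}^{-1}$ for $y\ge0$, exchanging the order of integration gives
$$
s\int_{-1}^1\abs{D'(z)}\ud t\ll Z(s)+J(s),\qquad\text{where}\quad
J(s)=s\int_{-1}^1\frac{\abs{Z'(z)}}{\abs z}\ud t.
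$$
As $\int_\Rbb\abs z^{-2}(\abs z/s)^{7/8}\ud t\ll1/s$, the Cauchy--Schwarz inequality shows that
$$
J(s)^2\ll s\int_{-1}^1\abs{Z'(z)}^2\Bigl(\frac s{\abs z}\Bigr)^{7/8}\ud t,
\qquad\text{whence}\qquad\int_0^1J(s)^2\,\frac{\mathrm ds}s\ll Q(\theta)^2.
$$
The interval allowed for $s$ has measure $\log2$ with respect to $\mathrm ds/s$. It therefore contains a point at which $J(s)\ll Q(\theta)$, and~\eqref{eq:point} follows.

Finally, we apply~\eqref{eq:point} to $x=N,N/2,N/4,\ldots$, as long as $x\ge4$. This shows that the supremum in the statement is $\ll M+Q+R_1f+R_2f+R_3f$, and each of these five functions has norm $\ll\norm f_2$.
\end{proof}

\section{Generic generators}

Let $X$ be a nonempty compact Hausdorff space and let $f_1,\ldots,f_n\in C(X)$, with $n\ge1$. For $\theta\in\Rbb^n$, let $H_\theta$ be the positive cone of the $\ell$-subgroup of $C(X)$ generated by $1,f_1+\theta_1,\ldots,f_n+\theta_n$. Every nonzero finitely generated cancellative hoop whose elements are separated by its extremal states occurs as $H_0$: take $X=E_{u_0}$ and $f_i(e)=e(g_i)$. Let $K\subset\Rbb^n$ be the range of $(f_1,\ldots,f_n)$.

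\begin{theorem}\label{thm:generic}
For Lebesgue-almost every $\theta\in\Rbb^n$ the following hold.
\begin{itemize}
\item[(i)] $H_\theta$ has discrete extremal states if and only if $\vol(K)>0$. If it has any, then it has the Ces\`aro property, and $m_u$ is given by~\eqref{eq:formula} for every unit $u$.
\item[(ii)] In all cases, $(H_\theta,1)$ has an automorphism-invariant state.
\end{itemize}
\end{theorem}

\begin{proof}
Adding integers to the $f_i$ or to the $\theta_i$ does not change $H_\theta$. We may thus assume $f_i\ge0$ and $\theta\in[0,1]^n$, and take $g_0=1$, $g_i=f_i+\theta_i$ as generators. A point outside $W=K+\theta$ lies in an open rational box disjoint from $W$, and hence violates a clause true in $H_\theta$. Since $g_0$ is a unit, it follows that $C$ is the cone over $\set1\times W$. So the extremal states of $(H_\theta,1)$ are the points of $W$, and the discrete ones are its rational points.

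(i) If $\vol(K)=0$, then $W$ has no rational points unless $\theta$ belongs to the null set $\Qbb^n-K$. Assume $\vol(K)>0$. Then $H_\theta$ has dimension $n$, and $\lambda(C\cap\set{w_0\le1})=\vol(K)/(n+1)$. The function
$$
f(\theta)=\sharp\bigl((K+\theta)\cap\Zbb^n\bigr)
$$
is bounded and $\Zbb^n$-periodic, with mean $\vol(K)$. The number of integer points of $C$ with $w_0=q$ is $\sharp(W\cap q^{-1}\Zbb^n)=q^nR_qf(\theta)$. By Theorem~\ref{thm:riemann}, for almost every $\theta$ the number of nonzero integer points of $C$ with $w_0\le N$ is
$$
I(N)=\sum_{q\le N}q^nR_qf(\theta)=\frac{\vol(K)}{n+1}N^{n+1}+o(N^{n+1}).
$$
With $\mu$ the M\"obius function, dominated convergence now gives
$$
\frac{\sharp(E_1\le N)}{N^{n+1}}=\sum_{j\le N}\mu(j)\frac{I(N/j)}{N^{n+1}}\longrightarrow\frac{\vol(K)}{(n+1)\zeta(n+1)}.
$$
Thus $H_\theta$ is saturated, and Lemma~\ref{lem:sat} applies.

(ii) Let $V$ be a rational linear subspace of $\Rbb^n$, of the largest possible dimension, such that $K$ has positive Lebesgue measure in some translate $y+V$. For $V=0$ this means counting measure, so such a $V$ exists. Since $V$ is rational, only finitely many of the translates of $V$ that make up $y+V+\Zbb^n$ meet $K$. Let $\nu$ be the sum of their Lebesgue measures, restricted to $K$. This is a finite nonzero measure; let $\nu_\theta$ be its translate to $W$.

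By Fubini's theorem, for almost every $\theta$ the following hold for $\nu_\theta$-almost every $w$:
\begin{itemize}
\item[(a)] $1,w_1,\ldots,w_n$ are linearly independent over $\Qbb$;
\item[(b)] if $A\in\GL_n\Zbb$, $b\in\Zbb^n$ and $Aw+b\in W$, then $(A-\mathrm{id})\Rbb^n\subseteq V$.
\end{itemize}
This is clear for (a). For (b), fix $A,b$ with $(A-\mathrm{id})\Rbb^n\not\subseteq V$, and fix $y'\in y+\Zbb^n$. The affine map
$$
V\times\Rbb^n\ni(v,\theta)\longmapsto A(y'+v+\theta)+b-\theta
$$
is onto a translate of $AV+(A-\mathrm{id})\Rbb^n$. The latter is a rational subspace that properly contains $V$. By maximality, $K$ is null in that translate, so the preimage of $K$ is null in $V\times\Rbb^n$. As there are countably many triples $(A,b,y')$, (b) follows.

Fix such a $\theta$. An automorphism of $(H_\theta,1)$ induces a homeomorphism $T$ of $W$, and each of $T$ and $T^{-1}$ agrees at every point with one of finitely many affine maps with integer coefficients. Suppose that $Tw=Aw+b$ and $w=A'(Aw+b)+b'$, with $w$ satisfying (a) and (b). By (a) we have $A'A=\mathrm{id}$, so $A\in\GL_n\Zbb$. By (b), $A$ preserves $V$ and acts trivially on $\Rbb^n/V$, so it has determinant $\pm1$ on $V$. Hence $x\mapsto Ax+b$ maps $y+\theta+V+\Zbb^n$ to itself and preserves its Lebesgue measure.

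We can therefore split a set of full $\nu_\theta$-measure into finitely many Borel sets $B$, in such a way that $T$ pushes $\nu_\theta|_B$ forward to $\nu_\theta|_{T[B]}$. The sets $T[B]$ are disjoint, so $T_*\nu_\theta\le\nu_\theta$. Equality holds because the total masses agree. Integration against the normalization of $\nu_\theta$ is thus an automorphism-invariant state.
\end{proof}

\section{A hoop with no invariant state}

The hoops of Theorem~\ref{thm:sharp} show that the exceptional set in Theorem~\ref{thm:generic}(i) can be nonempty. They still have invariant states, such as the average of the discrete states of one denominator. One might therefore hope that some other construction attaches an invariant state to every finitely generated unital hoop. We conclude by showing that none does. The automorphisms we use come from the golden-ratio version of Thompson's groups~\cite{Cl}, \cite{BS}.

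\begin{theorem}\label{thm:none}
There is a hoop $H$ of continuous functions on the circle, with six generators and unit $1$, such that $(H,1)$ has no automorphism-invariant state.
\end{theorem}

\begin{proof}
Let $\tau=(1+\sqrt5)/2$, an invertible element of the ring $\Zbb[\tau]=\Zbb+\Zbb\tau$. Consider the continuous $1$-periodic functions on $\Rbb$ that are piecewise affine, with finitely many pieces per period and all coefficients in $\Zbb[\tau]$. They form an $\ell$-group of functions on $\Tbb$; let $H$ be its positive cone.

Let $c(x)$ be the distance from $x$ to $\Zbb$, let $c'(x)=c(x-\tau)$, and let $\Gamma$ be the $\ell$-subgroup generated by $1,\tau,c,\tau c,c',\tau c'$. We show that every $h\in H$ belongs to $\Gamma$.

Fix a point $x_0$. Since $c$ and $c'$ have no common breakpoint, one of them has the form $\pm x+b$ near $x_0$, with $b\in\Zbb[\tau]$. So every affine function with coefficients in $\Zbb[\tau]$ agrees near $x_0$ with an element of $\Gamma$. Near $x_0$ the function $h$ is the join or the meet of two such functions. Hence $h$ agrees with some $h_0\in\Gamma$, which we may take nonnegative, on an open neighbourhood $U$ of $x_0$.

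The functions $c,c'$ separate the points of $\Tbb$, because $2\tau\notin\Zbb$. For each $y\notin U$, some function $(ac+b)\lor0$ or $(ac'+b)\lor0$ with $a,b\in\Zbb$ is thus positive at $x_0$ and zero near $y$. By compactness, a finite meet $k\in\Gamma$ of such functions is positive at $x_0$ and zero off $U$. For a large integer $j$, the element $h_0\land jk$ of $\Gamma$ lies below $h$ everywhere and equals $h$ near $x_0$. By compactness again, $h$ is a finite join of such elements. So the six functions generate $H$.

By~\cite[Lemma~2.1(iv)]{PR}, each state of $(H,1)$ is integration against a unique Borel probability measure on $\Tbb$. Consider the rotation by $\tau$, and the homeomorphism $T$ of $\Tbb$ defined by
$$
T(x)=\begin{cases}\tau x,&\text{if }0\le x\le\tau^{-2},\\ 1+\tau^{-1}(x-1),&\text{if }\tau^{-2}\le x\le1.\end{cases}
$$
Both maps and their inverses have coefficients in $\Zbb[\tau]$, so both induce automorphisms of $(H,1)$. The measure of an invariant state would be preserved by both. But an irrational rotation preserves no probability measure other than Lebesgue measure, and $T$ does not preserve Lebesgue measure.
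\end{proof}

\end{document}
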